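# The sharp size of wild Kloosterman sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawin estimated the largest hyper-Kloosterman sum in $k$ variables over a quotient of a discrete valuation ring up to a factor $k^*\le k$. We show that, when the residue characteristic divides $k$, this constant can be too large by a factor $k$. For certain exceptional moduli it can also be too small by a factor $k$. We evaluate the sums and prove a corrected, sharper bound. For large classes of rings we find the exact maximum and the distribution of absolute values. For every $p$-adic field we find the asymptotically best constant. We also extend the estimate, with sharp exponent, to sums twisted by a multiplicative character.

## 1. Introduction

Let $K$ be a non-archimedean local field with valuation $\operatorname{ord}$, ring of integers $R$, maximal ideal $\mathfrak p=\pi R$, and residue field $\kappa$ of order $q=p^f$. A bar denotes reduction modulo $\mathfrak p$, and $U_t=1+\mathfrak p^t$. Put $e=\operatorname{ord}p$. In characteristic $p$ we have $e=\infty$, and we set $0\cdot\infty=0$.

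Fix $n\ge2$ and an additive character $\psi$ of $R/\mathfrak p^n$ that is nontrivial on $\mathfrak p^{n-1}$. Define
$$Kl_k(x)=\sum_{\substack{x_1,\dots,x_k\in R/\mathfrak p^n\\ x_1\cdots x_k=x}}\psi(x_1+\dots+x_k).$$
The case $p\nmid k$ is classical, so **we assume throughout that $v=v_p(k)\ge1$**. Put $d=\gcd(k,q-1)$ and
$$\lambda(t)=\min_{0\le r\le v}\bigl(p^rt+e(v-r)\bigr),\qquad \lambda_1(t)=\min_{1\le r\le v}\bigl(p^rt+e(v-r)\bigr).$$
Let $c$ and $s$ be the least positive integers with
$$c+\lambda(c)\ge n,\qquad s+\lambda(s)\ge n-1.$$
These are the integers $c$ and $\tilde c$ of [S]. Set
$$B=q^{(kn-c-s)/2},\qquad M=M_n=B^{-1}\max_x|Kl_k(x)|.$$

### Previous results

For $R=\mathbb Z_p$, Cochrane, Liu and Zheng [CLZ] bounded these sums and Gurak [G] evaluated them. For general $R$, the best result I know is that of Sawin [S, Theorem 1.1 and Proposition 1.2], which asserts
$$1\le M\le k^*:=dp^w. \tag{1}$$
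Here $w$ counts the $j\in\{0,\dots,v-1\}$ for which
$$t_j:=\frac{e}{p^j(p-1)}$$
is an integer and $t_j+\lambda(t_j)\le n-1$. In characteristic $p$, $w=0$.

The upper bound in (1) needs a correction. Take $R=\mathbb F_2[[\pi]]$, $k=2$, $n=4$, and $\psi(\sum y_i\pi^i)=(-1)^{y_3}$. The inverse of $a=1+a_1\pi+a_2\pi^2+a_3\pi^3$ modulo $\pi^4$ is
$$1+a_1\pi+(a_1+a_2)\pi^2+(a_1+a_3)\pi^3.$$
Hence $\psi(a+(1+\pi^2)/a)=1$ for all eight units, and
$$Kl_2(1+\pi^2)=8>2^{5/2}=k^*B.$$
The gap is in [S, Lemma 2.9(ii)]. Its proof uses a strict inequality between two valuations which in that case are equal.

### New results

We replace $k^*$ by the product of two invariants, $\rho$ and $N$.

For $t\ge1$, let $L_t\in\kappa[Z]$ be the reduction of $\pi^{-\lambda(t)}((1+\pi^tZ)^k-1)$. It is an additive polynomial with one or two terms (Lemma 5). For any additive polynomial $L=\sum l_rZ^{p^r}$, put
$$W(L)=\Bigl\{\tau\in\kappa:\ L(\tau)+\sum_{r\ge1}(l_r\tau)^{1/p^r}=0\Bigr\}.$$
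For $\alpha\in\kappa^\times$, let $W_\alpha=W(\alpha L_s)$ if $c\ne s$, and $W_\alpha=\{0\}$ if $c=s$. Define
$$\rho=\max_{\alpha\in\kappa^\times}|W_\alpha|^{1/2}.$$
Call $n$ *exceptional* if $c\ne s$ and $s\le e/(p-1)$. In characteristic $p$ this means $n\equiv1 \pmod{p^v+1}$.

For $t\ge0$, let $c_t$ be the least integer $i\ge c$ with $\lambda_1(i)+t\ge n$. Let $J$ be the set of integers $1\le t<s$ for which some $z\in R$ satisfies
$$\operatorname{ord}(z-1)=t,\qquad \operatorname{ord}(z^k-1)\ge n-c_t.$$
Define $N=dp^{|J|}$. Write $\mu_k(K)$ for the group of $k$-th roots of unity in $K$.

**Theorem 1.**

**(a)** For all $K$, $k$ and $n$ as above,
$$\rho\le M\le N\rho\le dp^v\le k.$$

**(b)** Always $N\le k^*$. If $K$ contains no primitive $p$-th root of unity, then $N=d=|\mu_k(K)|$. If $\operatorname{char}K=0$ and $n>ev+3e/(p-1)$, then $N=|\mu_k(K)|$ and $\rho=1$.

**(c)** If $n$ is not exceptional, then $\rho=1$. Suppose $n$ is exceptional and $L_s$ is a monomial of degree $p^r$; in characteristic $p$, $L_s$ is always a monomial, with $r=v$. Put $g=\gcd(r,f)$ and $g'=\gcd(2r,f)$.

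- If $p$ and $f/g$ are both odd, then $\rho=1$.
- Otherwise $\rho=p^{g'/2}$. In this case $|W_\alpha|=p^{g'}$ for exactly $(q-1)(p^g-1)/(p^{g'}-1)$ values of $\alpha$, and $|W_\alpha|=1$ for the rest.

**(d)** If $N=1$, then $M=\rho$. Moreover, for each integer $\nu\ge1$,
$$\#\{x:|Kl_k(x)|=B\sqrt\nu\}=\frac{q^{c+s-1}}{\nu}\,\#\{\alpha\in\kappa^\times:|W_\alpha|=\nu\},$$
and $Kl_k$ vanishes at all other $x$.

Thus (1) holds for non-exceptional $n$, with $N$ in place of $k^*$. The gain can be the full factor $k$. For example, take $p$ odd, $k=p^v$, $e=p^{v-1}(p-1)$, and $K=\mathbb Q_p(p^{1/e})$. This field has no primitive $p$-th root of unity, so for large $n$ we have $M=1$, whereas $k^*=k$.

For $k=p^v$ in characteristic $p$, Theorem 1 gives the complete distribution of $|Kl_k|$ for all $q$ and $n$. The next two theorems give exact constants that also cover $N>1$.

**Theorem 2.** Let $\operatorname{char}K=p$ and $Q=p^v$, and suppose $Q^2\nmid n-1$. Put $d'=d$ if $Q\nmid n-1$, and $d'=\gcd(d,Q-1)$ otherwise. Then $M\le d'\rho$. Furthermore:

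- if $Q+1\nmid n-1$, then $M=d'$;
- if $Q+1\mid n-1$ and $q\equiv1\pmod{d'(Q+1)}$, then $M=d'Q$.

In particular, $M=k$ when $q\equiv1\pmod{(k/Q)(Q+1)}$, $Q+1\mid n-1$ and $Q\nmid n-1$. In that case $k^*=k/Q$. So $k$ is the best constant valid for all $K$ and $n$.

**Theorem 3.** If $\operatorname{char}K=0$, then
$$\limsup_{n\to\infty}M_n=|\mu_k(K)|,$$
unless $K$ is an extension of $\mathbb Q_2$ of odd degree and $d>1$. In that case
$$\limsup_{n\to\infty}M_n=2\max_\xi\Bigl|\operatorname{Re}\Bigl(\frac{1+i}{\sqrt2}\sum_{\zeta\in\mu_d(K)}\xi(\zeta)\Bigr)\Bigr|<2d=|\mu_k(K)|,$$
where $\xi$ runs over the unitary characters of the additive group $\mathbb Z[\mu_d(K)]\subset K$.

For a character $\chi$ of $(R/\mathfrak p^n)^\times$ and a unit $x$, define $Kl_k(x;\chi)$ by inserting the factor $\chi(x_k)$ into the sum. The conductor of $\chi$ is the least $\ell$ such that $\chi$ is trivial on $U_\ell$.

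**Theorem 4.** Let $\chi$ have conductor $\ell$, with $2\le\ell\le n$. In characteristic $0$, assume $\ell\ne n-ev$. Put
$$B^*=q^{(kn-\max(\ell,\,c+s))/2}.$$
Then
$$B^*\le\max_x|Kl_k(x;\chi)|\le kB^*,$$
except that the sum vanishes identically when $q=2$ and $\ell=n$.

So a sufficiently ramified twist improves the exponent, and a primitive twist restores square-root cancellation.

I do not give a closed form for $M_n$ in every case with $N>1$, and I do not treat twists of conductor $n-ev$. All four theorems rest on stationary phase. The two scales $c,s$, and the idea of counting stationary classes one digit at a time, come from [S].

## 2. Preliminaries

Let $\psi_0$ be a nontrivial character of $\mathbb F_p$ composed with $\operatorname{Tr}_{\kappa/\mathbb F_p}$. Replacing $\psi(y)$ by $\psi(uy)$, with $u$ a unit, only permutes the absolute values of our sums. We may therefore assume $\psi(\pi^{n-1}y)=\psi_0(\bar y)$.

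Put $h=\lfloor n/2\rfloor$. The function $\lambda$ is strictly increasing, and $\lambda(t)>t$ for $t\ge1$. It follows that
$$s\le c\le h,\qquad c\le s+1,\qquad 2\lambda(s)\ge n.$$
Also, $c\ne s$ exactly when $s+\lambda(s)=n-1$.

**Lemma 5.** Let $t\ge1$.

(a) For $y\in\mathfrak p^t$ and $i\ge1$, the term $\binom{\pm k}{i}y^i$ lies in $\mathfrak p^{\lambda(t)}$. If $p\mid i$, it lies in $\mathfrak p^{\lambda_1(t)}$.

(b) The monomials of $L_t$ are exactly the $Z^{p^r}$ for which $r$ attains the minimum defining $\lambda(t)$. If $t=t_j$ with $0\le j<v$, these are $r=j,j+1$. Otherwise there is only one. For $1\le r\le v$, we have $\deg L_t\ge p^r$ if and only if $t\le t_{r-1}$.

(c) $L_t$ has at most $p$ roots. If it has a nonzero root in $\kappa$, then $t$ is one of the $t_j$, and $K$ contains a primitive $p$-th root of unity.

(d) If $t<s$ and $i=n-1-\lambda(t)$, then $i\ge c$ and $\lambda_1(i)\ge n-t$. In particular, $n-c_t>\lambda(t)$.

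*Proof.* Put $r=\min(v,v_p(i))$. The identity $\binom{\pm k}{i}=\frac{\pm k}{i}\binom{\pm k-1}{i-1}$ gives
$$\operatorname{ord}\Bigl(\binom{\pm k}{i}\pi^{ti}\Bigr)\ge e(v-r)+it.$$
Since $i\ge p^r$, this proves (a). It also shows that only $i=p^r$ can contribute to $L_t$.

By Lucas's theorem, $\binom{k-1}{p^r-1}\equiv1\pmod p$ for $r\le v$. So $\binom{k}{p^r}$ is $k/p^r$ times an integer congruent to $1$ modulo $p$. In characteristic $p$ only $r=v$ contributes. In characteristic $0$, the successive differences of $r\mapsto p^rt+e(v-r)$ are $p^r(p-1)t-e$, which increase strictly. This proves (b), and hence the bound on the number of roots.

A nonzero root requires $t=t_j$. By the description of the coefficients above, it gives $y\in R$ with $y^{p^j(p-1)}\equiv-p\pmod{\mathfrak p^{e+1}}$. By Hensel's lemma, $-p$ is then a $(p-1)$-th power in $K$. Since $\mathbb Q_p((-p)^{1/(p-1)})=\mathbb Q_p(\zeta_p)$, part (c) follows.

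In (d) we have $t+\lambda(t)\le n-2$, so $i>t$. Therefore
$$i+\lambda(i)\ge i+\lambda(t)+(i-t)\ge n,\qquad \lambda_1(i)\ge\lambda(t)+2(i-t)\ge n-t.\qquad\square$$

The next lemma is standard; compare [S, Lemma 2.1]. For an additive polynomial $L=\sum l_rZ^{p^r}$, write
$$\beta_L(\sigma,\tau)=\tau L(\sigma)+\sigma L(\tau)-l_0\sigma\tau .$$

**Lemma 6.** (a) Let $\varphi$ be a function of absolute value $1$ on a finite abelian group $A$. Suppose $\varphi(y+z)/(\varphi(y)\varphi(z))$ is a bicharacter with radical $Y$. Then $\varphi|_Y$ is a character. The quantity $|\sum_A\varphi|^2$ equals $|A||Y|$ if this character is trivial, and is zero otherwise.

(b) For $L\neq0$, the radical of $\psi_0\circ\beta_L$ is $W(L)$, and $|W(L)|\le(\deg L)^2$.

*Proof.* For (a), we have $|\sum_A\varphi|^2=\sum_{y,z}\varphi(y+z)\overline{\varphi(z)}=|A|\sum_{y\in Y}\varphi(y)$.

For (b), the identity $\psi_0(l_r\tau\sigma^{p^r})=\psi_0((l_r\tau)^{1/p^r}\sigma)$ identifies the radical. Raising the equation for $W(L)$ to the power $\deg L$ gives a polynomial equation of degree $(\deg L)^2$. $\square$

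The local phase is governed by
$$H(y)=(1+y)^{1-k}-1+(k-1)y\qquad(y\in\mathfrak p).$$

**Lemma 7.** Let $y,z\in\mathfrak p^t$, with $t\ge1$.

(a) $H(y)\in y^2R\cap\mathfrak p^{\lambda(t)}$.

(b) If $t\ge c$, then $H(y)\in\mathfrak p^{\lambda_1(t)}+\mathfrak p^n$.

(c) If $t\ge s$, and $\sigma,\tau$ are the reductions of $y/\pi^t$ and $z/\pi^t$, then
$$H(y+z)-H(y)-H(z)\equiv-\pi^{t+\lambda(t)}\beta_{L_t}(\sigma,\tau)\pmod{\mathfrak p^n}.$$
The right side is well defined because $t+\lambda(t)\ge n-1$.

*Proof.* Put $E(y)=(1+y)^{-k}-1\in\mathfrak p^{\lambda(t)}$. Then $H(y)=ky+(1+y)E(y)$. Together with the Taylor expansion of $H$, this gives (a).

For (b), we have $yE(y)\in\mathfrak p^n$ and $ky+E(y)=\sum_{i\ge2}\binom{-k}{i}y^i$. Terms with $p\mid i$ lie in $\mathfrak p^{\lambda_1(t)}$. The others have valuation at least $ev+2t\ge t+\lambda(t)\ge n$.

For (c), write
$$1+y+z=(1+y)(1+z)(1+\omega),\qquad \omega=\frac{-yz}{(1+y)(1+z)}.$$
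By Lemma 5(a), the $i$-th term of the series $E(\omega)$ has valuation at least $\lambda(t)+it$. Thus $E(\omega)\equiv-k\omega\equiv kyz\pmod{\mathfrak p^n}$, and $kyz\in\mathfrak p^{n-1}$. Since $2\lambda(t)\ge n$, we obtain
$$E(y+z)\equiv E(y)+E(z)+kyz \pmod{\mathfrak p^n}.$$
The left side of (c) is therefore congruent to $zE(y)+yE(z)+kyz$. Finally, modulo $\mathfrak p^{\lambda(t)+1}$ we have $E(y)\equiv-\pi^{\lambda(t)}L_t(\sigma)$ and $k\pi^t\equiv\pi^{\lambda(t)}l_0$, where $l_0$ is the linear coefficient of $L_t$. $\square$

Both $\tau L_t(\sigma)$ and $\sigma L_t(\tau)$ occur in (c). This is the source of the factor $\rho$.

## 3. Evaluation of the sum

If $x$ is not a unit, then $Kl_k(x)=0$. Indeed, fix the residues of the $x_i$ modulo $\mathfrak p$. Some $x_i$ is a nonunit. Translating another variable by $\mathfrak p^{n-1}$ preserves the product and the residues, and the sum over these translations vanishes. From now on $x$ is a unit.

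Let $F_m(y)=\sum_{1\le i\le j\le m}y_iy_j$. Its Hessian determinant is $m+1$. For a unit $a$, put
$$\gamma(a)=\begin{cases}1&n\text{ even},\\ q^{-(k-2)/2}\sum_{y\in\kappa^{k-2}}\psi_0(\bar aF_{k-2}(y))&n\text{ odd}.\end{cases}$$
Since $p\nmid k-1$, Lemma 6(a) gives $|\gamma(a)|=1$.

**Lemma 8.** For any character $\chi$ of $(R/\mathfrak p^n)^\times$, possibly trivial,
$$Kl_k(x;\chi)=q^{(k-2)n/2}\sum_{a\in(R/\mathfrak p^n)^\times}\gamma(a)\,\chi(xa^{1-k})\,\psi\bigl((k-1)a+xa^{1-k}\bigr).\tag{2}$$

*Proof.* The left side equals $\sum_u\chi(x/u)\psi(x/u)Kl_{k-1}(u)$, summed over units $u$.

In $Kl_{k-1}(u)$, substitute $x_i\mapsto x_i(1+z_i)$, where $z_i\in\mathfrak p^{n-h}$ and $\sum z_i=0$. This preserves the product and multiplies the summand by $\psi(\sum x_iz_i)$. Averaging over the $z_i$ leaves only the tuples whose entries are all congruent modulo $\mathfrak p^h$.

The $(k-1)$-th power map is bijective on $U_h/U_n$. So each remaining tuple determines a unique $a\in (R/\mathfrak p^n)^\times$ with $a\equiv x_1\pmod{\mathfrak p^h}$ and $a^{k-1}=u$. Write $x_i=a(1+y_i)$ for $i\le k-2$, with $y_i\in\mathfrak p^h$. Then $x_{k-1}=a\prod(1+y_i)^{-1}$. Since $3h\ge n$,
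$$x_1+\dots+x_{k-1}\equiv a\bigl(k-1+F_{k-2}(y)\bigr)\pmod{\mathfrak p^n}.$$
Summing over $y$ gives
$$Kl_{k-1}(u)=q^{(k-2)n/2}\sum_{a^{k-1}=u}\gamma(a)\psi((k-1)a),$$
and (2) follows. $\square$

Given $a$ and $x$, write
$$X=xa^{1-k},\qquad\delta=(k-1)(a-X).$$
Replacing $a$ by $a(1+y)$ increases the phase $(k-1)a+X$ by exactly $XH(y)+\delta y$. If $\delta'$ corresponds to $a'=az$ and the same $x$, then
$$\delta'-\delta=(z-1)\delta+(k-1)Xz(1-z^{-k}).\tag{3}$$

For $\alpha\in\kappa^\times$, define a group $Y_\alpha$ as follows. If $c=s$, let $Y_\alpha=\mathfrak p^s$. Otherwise let $Y_\alpha=\{y\in\mathfrak p^s:\overline{y/\pi^s}\in W_\alpha\}$. In both cases $Y_\alpha$ contains $\mathfrak p^c$ with index $|W_\alpha|$.

**Proposition 9 (exact formula).** For fixed $x$, the condition
$$\psi(aH(y)+\delta y)=1\quad\text{for all }y\in Y_{\bar a}\tag{4}$$
depends only on the coset $aU_s$. Let $\mathcal A(x)$ be the set of cosets satisfying it. Then
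$$Kl_k(x)=B\sum_{aU_s\in\mathcal A(x)}\gamma(a)\,\psi\bigl((k-1)a+xa^{1-k}\bigr)\,G(a,x),$$
where
$$G(a,x)=q^{(s-c)/2}\sum_{y\in\mathfrak p^s/\mathfrak p^c}\psi(aH(y)+\delta y),\qquad |G(a,x)|=|W_{\bar a}|^{1/2}.$$
Each coset $aU_s$ lies in $\mathcal A(x)$ for exactly $q^c/|W_{\bar a}|$ values of $x$ modulo $\mathfrak p^n$. For every $x$, we have $|\mathcal A(x)|\le N$.

*Proof.* **The formula.** Let $S_a(x)$ be the contribution of $aU_s$ to (2), with $\chi=1$. Then
$$S_a(x)=q^{(k-2)n/2}\gamma(a)\psi((k-1)a+X)\sum_{y\in\mathfrak p^s/\mathfrak p^n}\psi(XH(y)+\delta y).$$
By Lemmas 7(c) and 6(b), Lemma 6(a) applies to the last sum, with radical $Y_{\bar X}/\mathfrak p^n$. So $S_a(x)\ne0$ exactly when the summand is trivial on $Y_{\bar X}$. In that case $|S_a(x)|=B|W_{\bar X}|^{1/2}$.

Both this triviality condition and (4) force $\delta\in\mathfrak p^h$. To see this, take $y\in\mathfrak p^{n-h}\subset\mathfrak p^c$, for which $H(y)\in\mathfrak p^n$. When $\delta\in\mathfrak p^h$, we have $X\equiv a\pmod{\mathfrak p^h}$. Since $\lambda(s)\ge n-h$, we then have $XH(y)\equiv aH(y)\pmod{\mathfrak p^n}$ for all $y\in\mathfrak p^s$.

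Thus (4) is equivalent to $S_a(x)\ne0$, and so depends only on $aU_s$. When it holds, the summand is periodic modulo $\mathfrak p^c$. This gives the formula.

**The support of one term.** The function $\psi(aH(y))$ is a character of $Y_{\bar a}/\mathfrak p^n$. Hence (4) holds for exactly $[R:Y_{\bar a}]=q^c/|W_{\bar a}|$ values of $\delta$ modulo $\mathfrak p^n$. Each lies in $\mathfrak p^h$, and so corresponds to exactly one unit $x$.

**The number of terms.** If (4) holds, then $\bar a^k=\bar x$. This allows at most $d$ residues $\bar a$.

Suppose $a$ and $az$ both satisfy (4), where $\operatorname{ord}(z-1)=t$ and $1\le t<s$. Taking $y\in\mathfrak p^{c_0}$ in (4) and using Lemma 7(b) gives $\delta\in\mathfrak p^{n-c_0}$. Dividing the two instances of (4), with $y\in\mathfrak p^{c_t}$, likewise gives $\delta'-\delta\in\mathfrak p^{n-c_t}$. Since $c_0\le c_t+t$, identity (3) yields
$$\operatorname{ord}(z^k-1)\ge n-c_t.$$
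So $t\in J$. By Lemma 5(d), the reduction of $(z-1)/\pi^t$ is a root of $L_t$.

For $1\le t<s$, the solutions of (4) within one class modulo $\mathfrak p^t$ therefore occupy at most $p$ classes modulo $\mathfrak p^{t+1}$ if $t\in J$, and at most one otherwise. Hence $|\mathcal A(x)|\le dp^{|J|}$. $\square$

## 4. Proof of Theorem 1

By Lemma 5(d), $L_t$ has a nonzero root for each $t\in J$. By Lemma 5(c), every element of $J$ is therefore some $t_j<s$. Also, $J$ is empty unless $K$ contains a primitive $p$-th root of unity.

**(a)** Proposition 9 gives $M\le N\rho$. Write $\deg L_s=p^r$. Lemma 6(b) gives $\rho\le p^r$. By Lemma 5(b), $t_j<s$ forces $j\ge r$, so $|J|\le v-r$. Thus $N\rho\le dp^v\le k$.

For the lower bound, let $z\in\mathfrak p^{n-s}$. Directly from (2),
$$S_a(x(1+z))=\psi(Xz)S_a(x).$$
For cosets in $\mathcal A(x)$ we have $X\equiv a\pmod{\mathfrak p^s}$. These cosets therefore give distinct characters $z\mapsto\psi(Xz)$, and orthogonality yields
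$$q^{-s}\sum_{z\in\mathfrak p^{n-s}/\mathfrak p^n}|Kl_k(x(1+z))|^2=B^2\sum_{aU_s\in\mathcal A(x)}|W_{\bar a}|.\tag{5}$$
Choose $a$ with $|W_{\bar a}|=\rho^2$, and then $x$ with $aU_s\in\mathcal A(x)$. This gives $M\ge\rho$.

**(b)** If $t_j<s$, then $t_j+\lambda(t_j)\le n-2$. So the first two assertions follow from the opening paragraph of this section.

Now let $\operatorname{char}K=0$ and $n>ev+3e/(p-1)$. An exceptional $n$ satisfies
$$n=1+s+\lambda(s)\le ev+3s\le ev+3e/(p-1).$$
So $n$ is not exceptional, and $\rho=1$ by (c).

To compute $N$, we may assume $\zeta_p\in K$. Then $e_1=e/(p-1)$ is a positive integer. Put $i=n-ev-e_1-1$, so that $i\ge2e_1$. We have
$$i+\lambda(i)=2i+ev\ge n,\qquad \lambda_1(i)=i+ev+(p-1)(i-e_1)\ge n-1.$$
Hence $c_t\le i$ for all $t\ge1$.

If $z$ witnesses $t\in J$, it follows that $z^k\in U_{ev+e_1+1}$. By the logarithm, this group equals $(U_{e_1+1})^k$. Thus $z\in\zeta U_{e_1+1}$ for some $\zeta\in\mu_k(K)$. Since $t\le e_1$, we get $\operatorname{ord}(\zeta-1)=t$, and $\zeta$ has $p$-power order.

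Conversely, an element $\zeta\in\mu_k(K)$ of order $p^{j+1}$ has $\operatorname{ord}(\zeta-1)=t_j\le e_1$. We have $e_1<s$, because $e_1+\lambda(e_1)=2e_1+ev<n-1$. So $t_j\in J$. It follows that $p^{|J|}=|\mu_{p^v}(K)|$, and $N=|\mu_k(K)|$.

**(c)** If $n$ is not exceptional, then either $c=s$ or $L_s$ is linear. In both cases $\rho=1$.

The monomial case is a classical calculation (compare [C]). Write $L_s=lZ^P$ with $P=p^r>1$. A nonzero $\tau$ lies in $W_\alpha$ exactly when
$$(\alpha l\tau^{P+1})^{P-1}=-1.\tag{6}$$
The equation $u^{P-1}=-1$ is soluble in $\kappa$ exactly when $(-1)^{(q-1)/(p^g-1)}=1$ in $\kappa$. This means that $p=2$ or $f/g$ is even. There are then $p^g-1$ solutions $u$, and so $(q-1)(p^g-1)$ pairs $(\alpha,\tau)$ satisfy (6). For fixed $\alpha$, the solutions $\tau$ form either the empty set or a coset of $\mu_{P^2-1}(\kappa)=\mathbb F_{p^{g'}}^\times$. This proves (c).

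**(d)** If $N=1$, the terms in Proposition 9 have disjoint supports. There are $q^{s-1}$ cosets $aU_s$ with $\bar a=\alpha$. Each contributes $q^c/|W_\alpha|$ values of $x$, at which $|Kl_k(x)|=B|W_\alpha|^{1/2}$. $\square$

## 5. Proof of Theorem 2

Write $R=\kappa[[\pi]]$, $m=n-1$ and $k=Qk_0$. We may take $\psi(\sum y_i\pi^i)=\psi_0(y_m)$. Here $\lambda(t)=Qt$, $L_t=k_0Z^Q$, and $J=\varnothing$. We also have
$$\delta=X-a=(k-1)a+X,$$
and, since $2Qs\ge n$,
$$H(y)\equiv-k_0(y^Q+y^{Q+1})\pmod{\mathfrak p^n}\qquad(y\in\mathfrak p^s).$$

**Upper bound.** We show that $|\mathcal A(x)|\le d'$. This is known if $Q\nmid m$. So suppose $m=Qj$, where $Q\nmid j$ by hypothesis. Then $j\ge c$.

Condition (4) gives $\psi(\delta y)=\psi(k_0ay^Q)$ for $y\in\mathfrak p^c$. Taking first $y\in\mathfrak p^{j+1}$ and then $y\in\kappa\pi^j$, we find
$$\delta\equiv\delta_0\pi^{m-j}\pmod{\mathfrak p^{m-j+1}},\qquad \delta_0\in\kappa,\quad\delta_0^Q=k_0\bar a.$$
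Now $x=a^k+a^{k-1}\delta$, where $a^k\in\kappa[[\pi^Q]]$ and $Q\nmid m-j$. So the coefficient of $\pi^{m-j}$ in $x$ is $\bar a^{k-1}\delta_0$. Its $Q$-th power is $k_0\bar x^Q\bar a^{1-Q}$.

Thus $x$ determines both $\bar a^k$ and $\bar a^{Q-1}$, which leaves at most $d'$ residues $\bar a$. Since $J$ is empty, each residue gives at most one coset. Hence $|\mathcal A(x)|\le d'$ and $M\le d'\rho$.

**Equality.** Fix $\alpha\in\kappa^\times$. If $Q\nmid m$, put $\epsilon=0$. If $Q\mid m$, put $\epsilon=\epsilon_0\pi^{m-m/Q}$, where $\epsilon_0^Q=k_0\alpha^{1-Q}$. Let $x=\alpha^k(1+\epsilon)$, and consider the $d'$ constants $a=\alpha\zeta$ with $\zeta\in\mu_{d'}(\kappa)$.

For each of them, $\delta=a\epsilon$. This gives $\psi(\delta)=1$ and $\psi(\delta y)=\psi(k_0ay^Q)$ for all $y\in R$. When $Q\mid m$, the last identity uses $a^{Q-1}=\alpha^{Q-1}$. Consequently
$$\psi(aH(y)+\delta y)=\psi(-k_0ay^{Q+1})\qquad(y\in\mathfrak p^s).\tag{7}$$

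Next, $\gamma(\alpha\zeta)=\gamma(\alpha)$. This is clear if $n$ is even or $\zeta$ is a square. Otherwise $p$ is odd and $k$ is even, and diagonalizing $F_{k-2}$ shows that the ratio is $(-1)^{k-2}=1$.

If $Q+1\nmid m$, then (7) is identically $1$. The $d'$ cosets lie in $\mathcal A(x)$, and they exhaust it by the upper bound. Their terms in Proposition 9 are equal, so $M=d'$.

Suppose instead that $Q+1\mid m$ and $d'(Q+1)\mid q-1$. The order of $p$ modulo $Q+1$ is $2v$, so $\mathbb F_{Q^2}\subset\kappa$ and $\rho=Q$. Choose $\alpha\in\mathbb F_{Q^2}^\times$ with $\alpha^Q=-\alpha$. By (6), $W_\alpha=\mathbb F_{Q^2}$. For $\tau\in W_\alpha$, the element $\alpha\tau^{Q+1}$ has trace zero from $\mathbb F_{Q^2}$ to $\mathbb F_Q$. So (4) holds for $a=\alpha$, and
$$G(\alpha,x)=q^{-1/2}\sum_{\tau\in\kappa}\psi_0(-k_0\alpha\tau^{Q+1})$$
has absolute value $Q$.

Every $\zeta\in\mu_{d'}(\kappa)$ is a $(Q+1)$-th power in $\kappa$. Rescaling $\tau$ shows that each $a=\alpha\zeta$ satisfies (4) and gives the same value of $G$. Hence $M=d'Q$. $\square$

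## 6. Proof of Theorem 3

Fix a character $\Psi$ of $K$ that is trivial on $R$ but not on $\mathfrak p^{-1}$. Take $\psi(y)=\Psi(\pi^{-n}y)$, and normalize $\operatorname{vol}R=1$ and $|\pi|=q^{-1}$. We use two standard results.

*Stationary phase* ([H]; see also [A], and [W] for the quadratic integrals). Let $\Phi$ be analytic on a compact open set $\Omega\subset K^m$. Suppose its critical points $P$ are all nondegenerate, with quadratic Taylor terms $\Phi_P$. For sufficiently large $|b|$,
$$\int_\Omega\Psi(b\Phi)=|b|^{-m/2}\sum_P|\det\operatorname{Hess}_P\Phi|^{-1/2}\,\gamma_\Psi(b\Phi_P)\,\Psi(b\Phi(P)),$$
where $\gamma_\Psi$ is the Weil index.

*Properties of the Weil index* [W]. The function $\Gamma(b)=\gamma_\Psi(bF_{k-1})$ has absolute value $1$ and depends only on the square class of $b\in K^\times$. With $(\ ,\ )$ the quadratic Hilbert symbol, it satisfies
$$\Gamma(-b)=\overline{\Gamma(b)},\qquad \Gamma(1)\Gamma(bb')=(b,b')^{k-1}\Gamma(b)\Gamma(b').\tag{8}$$

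Apply stationary phase to
$$\Phi=x_1+\dots+x_{k-1}+\frac{x}{x_1\cdots x_{k-1}}\quad\text{on }(R^\times)^{k-1}.$$
The critical points are $(a,\dots,a)$ with $a^k=x$. In the coordinates $x_i=a(1+y_i)$, the Taylor expansion begins $ka+aF_{k-1}(y)$, with Hessian determinant $a^{k-1}k$. For large $n$ we have $c+s=n-ev$, and therefore
$$Kl_k(x)=B\sum_{a\in R^\times,\ a^k=x}\Gamma(\pi^{-n}a)\Psi(\pi^{-n}ka).\tag{9}$$
The threshold for $n$ is uniform in $x$. Indeed, $R^\times/R^{\times k}$ is finite, and replacing $x$ by $xu^k$ amounts to multiplying the phase by the unit $u$.

Put $\mu=\mu_k(K)$, and let $\mathbb T$ be the compact torus dual to the discrete group $\mathbb Z[\mu]\subset K$. For $b\in K^\times$, define $\xi_b\in\mathbb T$ by $\xi_b(u)=\Psi(kbu)$. By (9), $M_n$ is the maximum of $|\sum_{\zeta\in\mu}\Gamma(b\zeta)\xi_b(\zeta)|$ over $\operatorname{ord}b=-n$.

Fix a square class $C\subset K^\times$ and an integer $t\ge1$ with $U_t\subset K^{\times2}$. For $n$ of the appropriate parity, the set $\{b\in C:\operatorname{ord}b=-n\}$ is a nonempty union of cosets of $U_t$. For fixed nonzero $u\in\mathbb Z[\mu]$, the average of $\Psi(kbu)$ over each such coset is zero once $n$ is large. By Weyl's criterion, these $\xi_b$ equidistribute in $\mathbb T$. (A similar argument is used for Gaussian periods in [DGL].) Hence
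$$\limsup_{n\to\infty}M_n=\max_{b\in K^\times,\ \xi\in\mathbb T}\Bigl|\sum_{\zeta\in\mu}\Gamma(b\zeta)\xi(\zeta)\Bigr|.\tag{10}$$

Let $\zeta_0$ generate $\mu$. If $\Gamma(b\zeta_0)=\Gamma(b)$ for some $b$, then taking $\xi=1$ shows that (10) equals $|\mu|$. This holds when $k$ is odd, since $\zeta_0$ is then a square.

Suppose $k$ is even, and put $\varepsilon=\Gamma(\zeta_0)/\Gamma(1)$. By (8),
$$\Gamma(b\zeta_0)/\Gamma(b)=(b,\zeta_0)\,\varepsilon,\qquad \varepsilon^2=(\zeta_0,\zeta_0)=(\zeta_0,-1).$$
If $\varepsilon=1$, take $b=1$. If $\varepsilon=-1$, then $\zeta_0$ is not a square, and we can choose $b$ with $(b,\zeta_0)=-1$.

The only remaining case is $(\zeta_0,-1)=-1$. Then $-1$ is not a square, so $|\mu|\equiv2\pmod4$ and $-\zeta_0$ is a square. Thus $(-1,-1)=-1$, which holds exactly when $K$ is an extension of $\mathbb Q_2$ of odd degree.

For such a field, $\mu=\pm\mu_d(K)$. Applying (8) with $b'=-1$ gives $\Gamma(-b)/\Gamma(b)=\pm i$. Since this ratio is $\Gamma(b)^{-2}$, each $\Gamma(b)$ is a primitive eighth root of unity. The sum in (10) becomes
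$$2\operatorname{Re}\Bigl(\Gamma(b)\sum_{\zeta\in\mu_d(K)}\xi(\zeta)\Bigr).$$
By conjugation and change of sign, all four primitive eighth roots give the same maximal absolute value. For $d=1$ this value is $2$.

For $d>1$, the value $2d$ would require $\xi$ to be constant on $\mu_d(K)$, with value a primitive eighth root of unity. But $\sum_{\zeta\in\mu_d(K)}\zeta=0$ forces this constant to be a $d$-th root of unity, and $d$ is odd. So the maximum is less than $2d$. $\square$

## 7. Proof of Theorem 4

The character $\theta=\chi^{1-k}$ also has conductor $\ell$, since $p\nmid k-1$. Choose $b\in R$ with
$$\theta(1+y)=\psi(by)\qquad(y\in\mathfrak p^{\lceil\ell/2\rceil}).$$
Then $\operatorname{ord}b=n-\ell$. Put
$$\lambda^*(t)=\min(\lambda(t),\,t+n-\ell),\qquad c^*=\max(c,\lceil\ell/2\rceil),\qquad s^*=\max(s,\lfloor\ell/2\rfloor).$$
The integers $c^*,s^*$ are obtained from $\lambda^*$ exactly as $c,s$ are obtained from $\lambda$. Also $c^*+s^*=\max(\ell,c+s)$. The proof of Lemma 5(d) applies unchanged: if $1\le t<s^*$ and $i=n-1-\lambda^*(t)$, then
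$$i\ge c^*,\qquad\lambda_1(i)\ge n-t.\tag{11}$$

For a unit $X$, let $L_t^*$ be the reduction of
$$\pi^{-\lambda^*(t)}\Bigl(X\bigl((1+\pi^tZ)^k-1\bigr)+b\pi^tZ\Bigr).$$
It depends on $X$ only through $\bar X$. Since $\ell\ne n-ev$, we have $\operatorname{ord}(kX+b)=\min(ev,n-\ell)$. So the monomials of $L_t^*$ are the $Z^{p^r}$ for which the $r$-th of the following numbers is minimal:
$$t+\min(ev,n-\ell)\quad(r=0),\qquad p^rt+e(v-r)\quad(1\le r\le v).$$
Let $r_-(t)$ and $r_+(t)$ be the least and greatest such $r$. Then $L_t^*$ has at most $p^{r_+(t)-r_-(t)}$ roots. Because the slopes $p^r$ increase with $r$,
$$r_+(t+1)\le r_-(t).\tag{12}$$

**The contribution of one coset.** Let $T_a(x)$ be the contribution of $aU_{s^*}$ to (2). With $X,\delta$ as in §3,
$$|T_a(x)|=q^{(k-2)n/2}\Bigl|\sum_{y\in\mathfrak p^{s^*}/\mathfrak p^n}\varphi(y)\Bigr|,\qquad \varphi(y)=\theta(1+y)\psi(XH(y)+\delta y).$$
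Since $2s^*\ge\ell-1$, for $y,z\in\mathfrak p^{s^*}$ we have
$$\theta(1+y+z)=\theta(1+y)\theta(1+z)\psi(-byz).$$
Combine this with Lemma 7(c). The ratio $\varphi(y+z)/(\varphi(y)\varphi(z))$ equals $1$ if $c^*=s^*$. Otherwise it equals $\psi_0(-\beta_{L^*_{s^*}}(\sigma,\tau))$. By Lemma 6, if $T_a(x)\neq0$, then $\varphi=1$ on $\mathfrak p^{c^*}$ and
$$B^*\le|T_a(x)|\le p^{r_+(s^*)}B^*.\tag{13}$$

**The number of contributing cosets.** Suppose $T_a(x)\ne0$. The condition $\varphi=1$ on $\mathfrak p^{n-1}$ gives
$$\bar X=\bar a-\bar b,\qquad\text{that is,}\qquad\bar a^k-\bar b\,\bar a^{k-1}=\bar x.\tag{14}$$
This has at most $d$ solutions $\bar a$ if $\ell<n$, and at most $k$ if $\ell=n$. It has none if $q=2$ and $\ell=n$, which proves the vanishing assertion.

Suppose also that $T_{az}(x)\ne0$, where $\operatorname{ord}(z-1)=t$ and $1\le t<s^*$. Take $i$ as in (11). Dividing the two conditions $\varphi=1$ on $\mathfrak p^i$, and using Lemma 7(b), gives
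$$\delta'-\delta\in\mathfrak p^{\lambda^*(t)+1}.$$
On $\mathfrak p^{i+t}$ we have $H\equiv0\pmod{\mathfrak p^n}$, so the condition $\varphi=1$ there gives
$$\delta+b\in\mathfrak p^{\lambda^*(t)+1-t}.$$
Substituting both into (3) yields
$$X(z^k-1)+b(z-1)\in\mathfrak p^{\lambda^*(t)+1}.$$
Thus the reduction of $(z-1)/\pi^t$ is a root of $L_t^*$.

Each residue $\bar a$ therefore gives at most $\prod_{1\le t<s^*}p^{r_+(t)-r_-(t)}$ contributing cosets. By (12) and (13), their total contribution has absolute value at most $p^{r_+(1)}B^*$. We always have $r_+(1)\le v$, and $r_+(1)=0$ if $\ell=n$. Together with the count for (14), this gives $|Kl_k(x;\chi)|\le kB^*$.

**The lower bound.** Unless $q=2$ and $\ell=n$, there is a character $\eta$ such that both $\eta$ and $\eta\chi$ have conductor $n$. Then $\sum_x\eta(x)Kl_k(x;\chi)$ is a product of $k$ primitive Gauss sums, and so is nonzero. Hence some $T_a(x)$ is nonzero. Fix such an $x$.

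For $z\in\mathfrak p^{n-s^*}$, formula (2) gives
$$T_a(x(1+z))=\chi(1+z)\psi(Xz)T_a(x).$$
Distinct contributing cosets have distinct $X$ modulo $\mathfrak p^{s^*}$. Indeed, $\bar X$ determines $\bar a$ by (14), and $u\mapsto u^{1-k}$ is bijective on $U_1/U_{s^*}$. As in (5), the mean of $|Kl_k(x(1+z);\chi)|^2$ over $z$ is therefore $\sum_{aU_{s^*}}|T_a(x)|^2$. By (13), this is at least $(B^*)^2$. $\square$
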